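\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbD}{{\mathbb D}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\id}{\operatorname{id}}
\newenvironment{pf}[1][Proof]
  {\par\medskip\noindent{\bf #1:}\ }{\ $\diamond$\par\medskip}

\begin{document}

\title[Positive area and inaccessibility for hedgehogs]
{A short construction of hedgehogs with positive area and
inaccessible fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A non-linearizable holomorphic germ with an irrationally indifferent
fixed point has invariant full continua through that point, the
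hedgehogs of P\'erez-Marco. Biswas proved that a hedgehog can have
positive area, and that its fixed point can be inaccessible from the
complement. We give a short self-contained proof of both theorems,
and obtain one hedgehog with both properties. The construction uses
Ch\'eritat's Runge approximation on disks slit along logarithmic
spirals. Inaccessibility follows from a single inclusion between
consecutive stages.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $f(z)=e^{2\pi i\alpha}z+O(z^2)$ be holomorphic near $0$, with
irrational rotation number $\alpha$. One calls $f$ linearizable if a
holomorphic change of coordinate at $0$ turns it into a rotation.
Suppose that $f$ and $f^{-1}$ are univalent near the closure of a
Jordan domain containing $0$. P\'erez-Marco \cite{PM97} showed that
this closure contains a continuum $K\ni 0$ which reaches the boundary
of the domain, is full (its complement is connected), and satisfies
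$f(K)=K=f^{-1}(K)$. When $f$ is not linearizable, such a continuum is
called a {\it hedgehog}.

P\'erez-Marco also found a method for building germs with prescribed
behaviour \cite{PM93,PM95}. Biswas used it to produce hedgehogs that
contain smooth combs \cite{B05} and hedgehogs of Hausdorff dimension
one \cite{B08}. Ch\'eritat \cite{Ch} made the method more flexible by
bringing in Runge's theorem, and obtained a Siegel disk bounded by a
pseudo-circle. With this version Biswas \cite{B16} proved the two
theorems below.

\begin{theorem}[Biswas]\label{area}
Some non-linearizable germ has a hedgehog of positive Lebesgue
measure.
\end{theorem}

By contrast, Lim \cite{Lim} has recently shown that the postcritical
set of a quadratic polynomial with an indifferent fixed point always
has area zero.

The second theorem answers a question of P\'erez-Marco. The point $0$
is {\it accessible} from $\hat{\bbC}-K$ if there is a continuous path
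$\gamma:[0,1)\to\hat{\bbC}-K$ with $\gamma(t)\to0$ as $t\to1$.

\begin{theorem}[Biswas]\label{access}
Some non-linearizable germ has a hedgehog $K$ whose fixed point is not
accessible from $\hat{\bbC}-K$.
\end{theorem}

We give a simpler proof of these theorems. The example for Theorem
\ref{access} will also lie in the unit disk and have area as close to
$\pi$ as we wish.

Several ideas come from the earlier work. Taking a limit of germs of
finite order is P\'erez-Marco's scheme, a holomorphic relative of the
Anosov--Katok method \cite{AK}. Lemma \ref{runge} is Ch\'eritat's
approximation lemma, written with a rotational symmetry (see also
\cite{PR} for Runge approximation by locally univalent functions).
From \cite{B16} we take the ideas of losing little area at each stage,
and of making each new channel of the complement run once around the
boundary before it approaches the fixed point.

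There are two simplifications. First, we follow a single sequence of
maps, which converges uniformly on a fixed disk. This removes the
lifts to half-planes, the inverse renormalizations, the shrinking
domains of definition and the limiting semi-flows of \cite{B16}.
Second, most of \cite{B16} is devoted to Theorem \ref{access}, for
which the complement is divided into a tree of tubes that must be
updated at every stage and then used to modify paths. We do not
describe the complement at all. One turn of a logarithmic spiral
gives neighbourhoods $V_n$ of $0$ such that, inside a fixed disk,
$\partial V_n$ lies in $V_{n+1}$. This inclusion alone implies
inaccessibility.

Section 2 sets up the construction, and Section 3 makes the choices
that give the two theorems.

\section{The general construction}

We write $\bbD_R=\{|z|<R\}$ and $\bbD=\bbD_1$, and $\|g\|$ for the
maximum of $|g|$ on $\overline{\bbD}_3$. The notation $A\Subset B$
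means that $\overline A$ is a compact subset of $B$. We use only
classical function theory. In particular, a simply connected plane
domain has connected complement in $\hat{\bbC}$, and every holomorphic
function on it is a locally uniform limit of polynomials (Runge's
theorem); see \cite[Theorem 13.11]{Ru}.

\begin{defn}
A {\it model} with rotation number $\alpha\in\bbQ$ is a triple
$(f,\phi,U)$ such that:
\begin{itemize}
\item $\phi$ is entire, $\phi(0)=0$, and $\phi'$ has no zeros;
\item $U\subset\bbD$ is a domain containing $0$, which $\phi$ maps
conformally onto $\bbD$;
\item $f$ is holomorphic near $\overline{\bbD}_3$, $f(0)=0$, and
$\phi\circ f=\lambda\phi$, where $\lambda=e^{2\pi i\alpha}$.
\end{itemize}
We denote by $\chi:\bbD\to U$ the inverse of $\phi|_U$.
\end{defn}

The identity $f(\chi(w))=\chi(\lambda w)$ holds near $0$, and so on
all of $\bbD$. Hence $f'(0)=\lambda$ and $f(U)=U$. We call $\Omega$ a
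{\it $\lambda$-domain} if it is a simply connected domain with
$0\in\Omega\subset\bbD$ and $\lambda\Omega=\Omega$.

\subsection{Approximating a domain by a linearization domain}

\begin{lemma}\label{runge}
Let $\lambda$ be a root of unity, $\Omega$ a $\lambda$-domain, and
$A\subset\Omega$ compact. There is an entire function $h$ without
critical points, with $h(0)=0$ and $h(\lambda w)=\lambda h(w)$, which
maps a domain $\Omega'$ satisfying
$A\cup\{0\}\subset\Omega'\Subset\Omega$ conformally onto $\bbD$.
\end{lemma}

\begin{pf}
Let $\psi:\Omega\to\bbD$ be a Riemann map with $\psi(0)=0$. Then
$\lambda^{-1}\psi(\lambda w)$ is a Riemann map with the same value and
derivative at $0$, so it equals $\psi(w)$. Write $\psi'=e^g$ with $g$
holomorphic. The function $g(\lambda w)-g(w)$ takes values in
$2\pi i\bbZ$ and vanishes at $0$, so it vanishes identically.

Take polynomials $p_k\to g$ locally uniformly on $\Omega$. Averaging
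over the finitely many rotations $w\mapsto\lambda^jw$, we may assume
that $p_k(\lambda w)=p_k(w)$. The entire functions
\[
h_k(w)=\int_0^w e^{p_k(u)}\,du
\]
have no critical points, satisfy $h_k(\lambda w)=\lambda h_k(w)$, and
converge to $\psi$ locally uniformly on $\Omega$.

Choose $0<s<s'<1$ with $|\psi|<s$ on $A$, and put
$N=\psi^{-1}(\bbD_{s'})\Subset\Omega$. Fix $k$ so large that $|h_k|<s$
on $A$ and $|h_k-\psi|<s'-s$ on $\partial N$. By Rouch\'e's theorem,
$h_k$ takes each value in $\bbD_s$ exactly once in $N$. So $h=h_k/s$
and $\Omega'=\{w\in N:|h_k(w)|<s\}$ are as required.
\end{pf}

\begin{prop}\label{step}
Let $(f,\phi,U)$ be a model with rotation number $\alpha$. Let
$\Omega$ be a $\lambda$-domain, $A\subset\chi(\Omega)$ compact, and
$\epsilon>0$. For every sufficiently small rational $t$ there is a
model $(\tilde f,\tilde\phi,\tilde U)$ with rotation number $\alpha+t$
such that
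\[
\|\tilde f-f\|<\epsilon,\qquad A\subset\tilde U\Subset\chi(\Omega).
\]
\end{prop}

\begin{pf}
Apply Lemma \ref{runge} to $\phi(A)\subset\Omega$, and set
$\tilde\phi=h\circ\phi$ and $\tilde U=\chi(\Omega')$. Then
$\tilde\phi$ is entire, fixes $0$, has no critical points, and maps
$\tilde U$ conformally onto $\bbD$. Also
$\tilde\phi\circ f=h(\lambda\phi)=\lambda\tilde\phi$.

The vector field $2\pi i\,\tilde\phi/\tilde\phi'$ is entire and
vanishes at $0$. For small real $t$, its time-$t$ map $g_t$ is
therefore holomorphic near the compact set $f(\overline{\bbD}_3)$ and
fixes $0$, and $g_t\to\id$ uniformly on that set as $t\to0$. Along the
flow we have
$\frac{d}{dt}\,\tilde\phi\circ g_t=2\pi i\,\tilde\phi\circ g_t$, so
$\tilde\phi\circ g_t=e^{2\pi it}\tilde\phi$. Take
$\tilde f=g_t\circ f$.
\end{pf}

\subsection{Iteration and passage to the limit}\label{iterate}

We build models $(f_n,\phi_n,U_n)$, with associated $\alpha_n$,
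$\lambda_n$, $\chi_n$, starting from $(\id,\id,\bbD)$ and
$\alpha_0=0$.

At stage $n\geq0$ we are free to choose a $\lambda_n$-domain
$\Omega_n$ and a compact set $A_n\subset\chi_n(\Omega_n)$. Proposition
\ref{step} then gives the next model. We apply it with
$\epsilon=2^{-n-3}$ and $t=2^{-m_n}$, where $m_n>m_{n-1}+n$ is a large
integer and $m_{-1}=0$. Thus
\begin{equation}\label{nest}
A_n\subset U_{n+1}\Subset\chi_n(\Omega_n)\subset U_n .
\end{equation}

The maps $f_n$ converge uniformly on $\overline{\bbD}_3$ to a map $f$
which is holomorphic on $\bbD_3$. It satisfies $\|f-\id\|\leq1/4$,
$f(0)=0$ and $f'(0)=e^{2\pi i\alpha}$, where $\alpha=\sum_n2^{-m_n}$.
The binary expansion of $\alpha$ has infinitely many ones and
arbitrarily long blocks of zeros, so $\alpha$ is irrational. Put
\[
K=\bigcap_n U_n=\bigcap_n\overline{U_n}.
\]

\begin{lemma}\label{limit}
If $K\neq\{0\}$ and $0$ is not an interior point of $K$, then $f$ is
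non-linearizable and $K$ is a hedgehog of $f$.
\end{lemma}

\begin{pf}
Cauchy's estimate gives $|f'-1|\leq1/4$ on $\bbD_2$, so $f$ is
univalent on $\bbD_2$. By Rouch\'e's theorem
$f(\bbD_2)\supset\bbD_{3/2}$. Thus $f$ and $f^{-1}$ are univalent on
$\bbD_{3/2}$. In particular they are univalent near the smallest
closed disk about $0$ that contains $K$, and $K$ reaches the boundary
of that disk.

The set $K\ni0$ is a decreasing intersection of continua, hence a
continuum. It is full, since $\hat{\bbC}-K$ is the increasing union of
the connected sets $\hat{\bbC}-U_n$. If $z\in K$, then $f_n(z)\in U_n$
for all $n$, so $f(z)\in K$. Also $z=f_n(z_n)$ for some $z_n\in U_n$.
Any limit point $z'$ of $(z_n)$ lies in $K$ and satisfies $f(z')=z$.
So $f(K)=K=f^{-1}(K)$.

Suppose that $f$ were linearizable. In a linearizing coordinate, the
nontrivial continuum $K$ would meet every small circle about $0$.
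Since $\alpha$ is irrational, each orbit on such a circle is dense in
it, so $K$ would contain all these circles. Then $0$ would be an
interior point of $K$.
\end{pf}

\section{Construction of the examples}

Fix $0<r<1$. In both examples $\Omega_n$ is the unit disk with
finitely many slits removed.

\subsection{Hedgehogs of positive area}

We ask for two conditions at each stage:
\begin{enumerate}
\item[(a)] $\Omega_n=\bbD-S_n$, where $S_n$ has area zero and
$\chi_n(S_n\cap\bbD)$ contains a point of modulus less than $2^{-n}$;
\item[(b)] $\area(A_n)>\pi r^2$.
\end{enumerate}

\begin{lemma}\label{ab}
If $\area(U_n)>\pi r^2$ and {\rm(a)} holds at stage $n$, then $A_n$
can be chosen to satisfy {\rm(b)} and to contain any given compact
subset of $\chi_n(\Omega_n)$; in that case $\area(U_{n+1})>\pi r^2$.
If {\rm(a)} and {\rm(b)} hold at all stages, then $f$ is
non-linearizable and $K$ is a hedgehog of area at least $\pi r^2$.
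\end{lemma}

\begin{pf}
By (a), the open set $\chi_n(\Omega_n)$ has the same area as $U_n$. So
it has a compact subset of area greater than $\pi r^2$, to which we
add the given one. The bound on $\area(U_{n+1})$ follows from
\eqref{nest}.

If the conditions always hold, then
$\area(K)=\lim\area(U_n)\geq\pi r^2$. By \eqref{nest}, the points
given by (a) lie outside $K$, and they tend to $0$. So Lemma
\ref{limit} applies.
\end{pf}

\begin{pf}[Proof of Theorem \ref{area}]
At stage $n$ take $q\geq1$ with $\lambda_n^q=1$, and use the radial
slits $S_n=\{w:w^q\in[\delta,\infty)\}$, where $\delta>0$. Then
$\bbD-S_n$ is star-shaped about $0$, and is a $\lambda_n$-domain.
Since $\chi_n(0)=0$, condition (a) holds when $\delta$ is small. As
$\area(U_0)=\pi$, Lemma \ref{ab} lets the induction proceed and gives
the theorem.
\end{pf}

\subsection{Hedgehogs whose fixed point is inaccessible}

We now replace the radial slits by spirals. They will enter a large
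subdomain $V_n$ of $U_n$ only through a short piece of its boundary,
which we place outside $\overline{\bbD}_r$.

\begin{lemma}\label{spiral}
Suppose that $\area(U_n)>\pi r^2$, and let $C\subset U_n$ be compact.
There are a $\lambda_n$-domain $\Omega_n$ satisfying {\rm(a)} and an
open set $V_n$ such that
\[
C\cup\{0\}\subset V_n\Subset U_n,\qquad
\partial V_n\cap\overline{\bbD}_r\subset\chi_n(\Omega_n).
\]
\end{lemma}

\begin{pf}
We drop the index $n$ from the sets and maps. By the area assumption,
$|\chi|>r$ somewhere in $\bbD$. By the maximum principle, this happens
on every circle $|w|=\rho$ with $\rho<1$ close to $1$. So there is a
nonzero $w_0\in\bbD$ with $|\chi(w_0)|>r$ and
$\phi(C)\subset\bbD_{|w_0|}$. For $b>0$ consider the spiral
\[
\sigma(t)=w_0\,e^{(i-b)t},\qquad t\in\bbR .
\]
Let $B=\sigma([0,2\pi])$, and let $I$ be the radial segment from
$\sigma(2\pi)=e^{-2\pi b}w_0$ to $\sigma(0)=w_0$. Fix $b$ so small
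that $|\chi|>r$ on $I$ and $\phi(C)\subset\bbD_{|\sigma(2\pi)|}$. The
Jordan curve $B\cup I$ bounds the domain
\[
V'=\{s\,\sigma(t):0\leq s<1,\ 0<t\leq2\pi\},
\]
and $\bbD_{|\sigma(2\pi)|}\subset V'\Subset\bbD$. Put $V=\chi(V')$.
Then $C\cup\{0\}\subset V\Subset U$ and
$\partial V\cap\overline{\bbD}_r\subset\chi(B)$.

Take $q\geq1$ with $\lambda^q=1$, and set
\[
S=\{\omega\,\sigma(t):\omega^q=-1,\ t\leq T\},\qquad \Omega=\bbD-S .
\]
The set $S$ is closed, has area zero, omits $0$, and satisfies
$\lambda S=S$. For $s\geq0$ the map $w\mapsto e^{(i-b)s}w$ sends
$\Omega$ into itself, because its inverse sends $S$ into itself.
Letting $s$ run from $0$ to $\infty$ contracts $\Omega$ to the point
$0$. So $\Omega$ is a $\lambda$-domain. Since $\sigma(T)\to0$ as
$T\to\infty$, condition (a) holds for large $T$.

Finally $B\subset\Omega$. Indeed, if $\omega\sigma(t)=\sigma(t')$ with
$\omega^q=-1$, then comparing moduli gives $t=t'$, so $\omega=1$,
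which is impossible.
\end{pf}

\begin{pf}[Proof of Theorem \ref{access}]
Put $C_0=\emptyset$. At stage $n$ we have $\area(U_n)>\pi r^2$ and a
compact set $C_n\subset U_n$. Apply Lemma \ref{spiral} with $C=C_n$,
and put $C_{n+1}=\partial V_n\cap\overline{\bbD}_r$. By Lemma \ref{ab}
we can choose $A_n\supset C_{n+1}$ satisfying (b). Then
$C_{n+1}\subset U_{n+1}$ by \eqref{nest}, and the induction continues.
By Lemma \ref{ab}, the limit $f$ is non-linearizable and $K$ is a
hedgehog of area at least $\pi r^2$. Moreover, for every $n$,
\begin{equation}\label{chain}
0\in V_n\subset U_n,\qquad
\partial V_n\cap\overline{\bbD}_r\subset V_{n+1}.
\end{equation}

Suppose that a path $\gamma:[0,1)\to\hat{\bbC}-K$ tends to $0$. After
discarding an initial piece, we may assume that it lies in $\bbD_r$.
Choose $n$ with $\gamma(0)\notin U_n$, and then $\tau<1$ with
$\gamma(\tau)\in V_n$. Put $\Gamma=\gamma([0,\tau])$.

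If $m\geq n$ and $\Gamma$ meets $V_m$, then $\Gamma$ meets
$\partial V_m$, because it is connected and $\gamma(0)\notin V_m$. By
\eqref{chain} it then meets $V_{m+1}$. So $\Gamma$ meets $V_m$, and
hence $U_m$, for every $m\geq n$. Being compact, $\Gamma$ meets $K$.
This is a contradiction.
\end{pf}

Some authors reserve the word hedgehog for the component through $0$
of the set of points whose full orbit stays in a given closed disk.
For $\overline{\bbD}$ this component contains $K$. Positive area and
inaccessibility of $0$ both pass to larger compact sets, so the
theorems hold with that definition too.

\end{document}
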